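\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\SSet}{\mathit{SSet}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\ra}{\rightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Subdivisions of Kan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

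\begin{abstract}
Subdividing a Kan complex finitely many times yields, up to homotopy, no new face-preserving maps into a simplicial set of finite type; the whole function complex keeps its homotopy type. It follows that if some iterate of Kan's Ex functor makes such a simplicial set fibrant, then it contained its own minimal model from the start. In particular, Beke's asphericity conjecture, which fails for infinite categories, holds for all finite ones. It also follows that a uniform bound on the number of subdivisions needed for simplicial approximation, when there is one, can be taken to be zero. Behind these facts lies a Ramsey property of the simplices passing through a vertex of a Kan complex.
\end{abstract}
\maketitle

\section{Introduction}

A continuous map from a finite complex can be made simplicial, up to homotopy, by subdividing its source often enough. In 1957, Kan~\cite{kan} moved this work to the target: subdivision has a right adjoint $\Ex$, and the chain of weak equivalences
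\[
  X\ra \Ex X\ra \Ex^2X\ra\cdots
\]
has a Kan complex as its colimit. Call $X$ \emph{$n$-fibrant} if $\Ex^nX$ is already a Kan complex. Beke~\cite{beke} showed that the $n$-fibrant simplicial sets are the fibrant objects of a model structure with the usual weak equivalences, and that their class grows strictly with $n$. The categories with $2$-fibrant nerve are the fibrant objects of Thomason's model structure~\cite{thom}.

This article is about how little a finite number of subdivisions can accomplish. Say that $X$ is of \emph{finite type} if it has finitely many simplices in each dimension. Write $\Map(Z,X)$ for the function complex of maps that commute with faces, but not necessarily with degeneracies.

\medskip
\textbf{Theorem:} If $Z$ is any Kan complex and $X$ is of finite type, then
\[
   \Map(Z,X)\ra\Map(Z,\Ex^nX)
\]
is a weak equivalence for every $n$.
\medskip

Here are the main consequences, all valid for every $n$.

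\begin{itemize}
\item[(1)] An $n$-fibrant simplicial set of finite type contains its minimal Kan model as a retract, by face-preserving maps (Thm.~\ref{core}). Its homotopy groups are therefore subject to the same numerical constraints as those of a Kan complex with the same number of simplices.
\item[(2)] The nerve of a finite category, if $n$-fibrant, has no homotopy above dimension $1$. More generally, a functor from \emph{any} small category with $n$-fibrant nerve to a finite category factors, up to homotopy, through the fundamental groupoid (Thm.~\ref{cats}).
\item[(3)] If $X$ is of finite type and $n$ subdivisions suffice to represent all maps from finite simplicial complexes to $|X|$, then no subdivision is needed at all (Thm.~\ref{zero}).
\item[(4)] If $X$ is a finite simplicial set and $Z$ is a connected Kan complex, then the inclusion of constant maps $X\ra\Map(Z,\Ex^nX)$ is a weak equivalence (Thm.~\ref{sull}).
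\end{itemize}

Statement (2) concerns the last conjecture of \cite{beke} (Conj.~3.5 of the arXiv version), according to which every category with $n$-fibrant nerve is aspherical. The case $n=0$ is classical. Beke deduces the case $n=1$ from the theorem of Latch, Thomason and Wilson~\cite{ltw} that a nerve is $1$-fibrant exactly when the category has a left calculus of fractions, together with work of Dwyer and Kan~\cite{dk}. For $n\geq2$ the conjecture cannot hold as stated, since by Thomason's theorem every homotopy type has a fibrant model. What (2) says is that all counterexamples are infinite, and that no finite category can detect their higher homotopy. Earlier work on $n=2$, by Meier and Ozornova~\cite{mo} and by May, Stephan and Zakharevich~\cite{msz}, concentrates on sufficient conditions. For instance, the category of weak equivalences of a partial model category is fibrant~\cite{mo}, so (2) applies to it.

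Statement (4) has the shape of the Sullivan conjecture, proved by Miller~\cite{miller}. Miller's theorem allows $n=\infty$ when $Z$ is the nerve of a finite group. Ours allows any connected Kan complex, and in that generality $n=\infty$ is out of the question, as $Z=\Ex^\infty X$ shows.

The proof of the theorem makes no analysis of the $n$-fold subdivided simplex. It removes one subdivision at a time, by replacing each vertex of $Z$ with the barycenter of a `generic' simplex ending at that vertex. That generic simplices can be chosen coherently is a Ramsey-theoretic statement. We derive it from the theorem of Ne\v set\v ril--R\"odl~\cite{nr} and Abramson--Harrington~\cite{ah}, using two devices familiar in that subject. One is to complete a Ramsey witness to a structure of the desired kind (see Hubi\v cka--Ne\v set\v ril~\cite{hn}, Ma\v sulovi\'c~\cite{mas}). The other is to turn the Ramsey property into a coherent choice by compactness (see Kechris--Pestov--Todorcevic~\cite{kpt} and, in the form closest to ours, Hadek~\cite{hadek}). The completions are supplied here by the Kan condition.

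Our results determine the homotopy types of the finite $n$-fibrant categories, but do not list the categories themselves. Two questions are left open:

$\bullet$ Is every finite connected poset with $n$-fibrant nerve contractible through a zig-zag of natural transformations?

$\bullet$ For a finite, connected, non-contractible $X$ with finite homotopy groups, how large can the dimension of the first unfillable horn in $\Ex^nX$ be, as a function of $n$?

\section{Undoing a subdivision}

A \emph{$\Delta$-set} is a simplicial set without degeneracy operators, and a \emph{face map} between simplicial sets or $\Delta$-sets is a map of the underlying $\Delta$-sets. Write $\hom(Y,X)$ for the set of face maps. A face map induces a map of fat realizations $\|Y\|\ra\|X\|$, and for a simplicial set $Y$ the natural map $\|Y\|\ra|Y|$ is a homotopy equivalence (Segal~\cite{segal}, Appendix~A). Applied to face maps, the words `homotopic' and `weak equivalence' refer to fat realizations. Define the simplicial set $\Map(Z,X)$ by
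\[
   \Map(Z,X)_m=\hom(Z\times\Delta_m,X).
\]
Since both $Z\times-$ and the forgetful functor to $\Delta$-sets preserve colimits,
\begin{equation}\label{adj}
   \SSet(K,\Map(Z,X))=\hom(Z\times K,X)
\end{equation}
for every simplicial set $K$.

We evaluate simplicial sets on all finite non-empty linear orders, writing $y|J$ for the face of $y\in Y(I)$ spanned by $J\subseteq I$. Structures carried by linear orders will be identified whenever they are isomorphic; the isomorphism is then unique.

Recall that $\Sd\Delta_m$ is the nerve of the poset of non-empty subsets of $[m]$, and that $(\Ex X)_m=\SSet(\Sd\Delta_m,X)$. Sending a subset to its maximum gives natural weak equivalences $\lambda:\Sd Y\ra Y$ and $\eta:X\ra\Ex X$. Through them, a map $\Sd^nY\ra X$ and its adjoint $Y\ra\Ex^nX$ represent one and the same homotopy class $|Y|\ra|X|$. (See \cite{kan} or \cite{gj}, III.4.)

Finiteness will only be used to take limits along ultrafilters. So let us call a simplicial set $X$ \emph{compact} if the sets $X_k$ carry compact Hausdorff topologies making the simplicial operators continuous. These topologies play no part in the homotopy type of $X$. Simplicial sets of finite type are compact. If $X$ is compact then so is $\Ex X$, because $(\Ex X)_m$ is a closed subspace of a finite product of the spaces $X_k$.

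\begin{thm}\label{main}
Let $Z$ be a Kan complex and $X$ a compact simplicial set. For every $n$, composition with $\eta^n:X\ra\Ex^nX$ is a weak equivalence
\[
   \Map(Z,X)\ra\Map(Z,\Ex^nX).
\]
In particular, every face map $Z\ra\Ex^nX$ is homotopic to $\eta^n\psi$ for some face map $\psi:Z\ra X$.
\end{thm}

\emph{Outline of the proof.} Since $\Ex$ preserves compactness, it is enough to treat $n=1$. An $m$-simplex of $\Map(Z,\Ex X)$ is a map to $X$ from a subdivision of $Z\times\Delta_m$. We want to turn it into a map on $Z\times\Sd\Delta_m$, where only the second factor is subdivided. To do so we embed both objects in a $\Delta$-set $H_m$ of `mixed simplices', and extend the map to $H_m$. The extension will also provide the homotopy we need.

For a simplicial set $Y$, let $\sd Y$ be the following $\Delta$-set. A simplex of dimension $p-1$ is a chain $\emptyset\neq S_1\subsetneq\dots\subsetneq S_p$ of subsets of a finite linear order $S_p$, together with $y\in Y(S_p)$. A face omits one $S_i$; if $i=p$, it also restricts $y$ to $S_{p-1}$. Then
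\begin{equation}\label{chains}
   \hom(Y,\Ex X)=\hom(\sd Y,X).
\end{equation}
Indeed, a simplicial map out of the nerve of a poset is the same as a face-compatible assignment on its strict chains. So a face map $Y\ra\Ex X$ assigns a simplex of $X$ to each $y\in Y(I)$ and each strict chain of non-empty subsets of $I$, compatibly with faces of the chain, and depending only on the restriction of $y$ to the top of the chain. If $f:Y\ra X$ is a face map, then $\eta f$ corresponds to
\begin{equation}\label{last}
   (S_1,\dots,S_p;y)\mapsto\mu^*f(y),\qquad\text{where }\mu(i)=\max S_i.
\end{equation}

Fix the Kan complex $Z$. A \emph{mixed simplex} over $[m]$, of dimension $p+q-1\geq0$ with $p,q\geq0$, consists of

$\bullet$ a finite linear order $S$ and a chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_p=S$;

$\bullet$ further points $o_1<\dots<o_q$, placed after all points of $S$;

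$\bullet$ a simplex $y\in Z(S\cup\{o_1,\dots,o_q\})$ and a monotone map $c:S\ra[m]$;

$\bullet$ non-empty subsets $D_1\subseteq\dots\subseteq D_q$ of $[m]$, each containing $c(S)$.

\noindent
We abbreviate it as $(S_1,\dots,S_p\mid o_1,\dots,o_q)$. Its faces are obtained by omitting one of these $p+q$ entries. When $S_p$ is omitted, $S$ shrinks to $S_{p-1}$; when $o_j$ is omitted, so is $D_j$; and $y$ and $c$ are restricted to what remains. This defines the $\Delta$-set $H_m$. Its simplices with $q=0$ form $\sd(Z\times\Delta_m)$, and those with $p=0$ form the $\Delta$-set underlying $Z\times\Sd\Delta_m$. A monotone injection $\theta:[m']\ra[m]$ induces $\theta:H_{m'}\ra H_m$ by acting on $c$ and on the $D_j$.

\begin{prop}\label{extend}
Let $X$ be compact. One can extend each face map $\phi:\sd(Z\times\Delta_m)\ra X$ to a face map $\widehat\phi:H_m\ra X$, for all $m$, in such a way that
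\begin{itemize}
\item[(a)] $\widehat{\phi\theta}=\widehat\phi\,\theta$ for every monotone injection $\theta:[m']\ra[m]$;
\item[(b)] if $\phi$ corresponds to $\eta f$ for a face map $f:Z\times\Delta_m\ra X$, then $\widehat\phi$ restricts to $f\circ(\id\times\lambda)$ on $Z\times\Sd\Delta_m$.
\end{itemize}
\end{prop}

This takes two lemmas. Fix a vertex $v$ of $Z$ and an integer $l\geq0$. A \emph{marked simplex} of type $(v,l)$ is a quadruple $(I,o,y,c)$, where $I$ is a finite linear order, $o\in I$, the simplex $y\in Z(I)$ satisfies $y|\{o\}=v$, and $c$ is a monotone map from $\{t\in I:t<o\}$ to $[l]$. A \emph{morphism} $(I,o,y,c)\ra(I',o',y',c')$ is a monotone injection $I\ra I'$ that sends $o$ to $o'$ and pulls $y'$ and $c'$ back to $y$ and $c$. In the two lemmas, all marked simplices have the same fixed type.

\begin{lemma}\label{ramsey}
\textup{(a)} Any two marked simplices admit morphisms to a common one.

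\textup{(b)} For marked simplices $A$, $B$ and an integer $s\geq1$, there is a marked simplex $C$ with the following property. Whenever $\Mor(A,C)$ is colored with $s$ colors, there is a morphism $g:B\ra C$ such that all elements of $g\circ\Mor(A,B)$ have the same color.
\end{lemma}

This is the only point in the proof of Thm.~\ref{main} at which the Kan condition is used. We prove it at the end of the section.

Let $\Omega(A)$ be the set of all morphisms with source $A$. A morphism $e:A\ra B$ induces $e^*:\Omega(B)\ra\Omega(A)$ by precomposition. The second lemma provides a notion of `generic extension' of a marked simplex, such that a generic extension of $B$ is also a generic extension of each part of $B$. The argument is that of Hadek~\cite{hadek}, applied to spaces of ultrafilters.

\begin{lemma}\label{ultra}
There are ultrafilters $\U_A$ on the sets $\Omega(A)$ such that $e^*$ carries $\U_B$ to $\U_A$ for every morphism $e:A\ra B$.
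\end{lemma}

\begin{proof}
The families $(\U_A)$ form the compact space $\prod_A\beta\Omega(A)$. For $e:A\ra B$ and $V\subseteq\Omega(A)$, the requirement
\[
    V\in\U_A\iff(e^*)^{-1}V\in\U_B
\]
defines a closed subset. So it suffices to meet finitely many such requirements. Let $A_1,\dots,A_t$ be the distinct marked simplices occurring in them. Color $\Omega(A_i)$ according to membership in the finitely many subsets of it that occur.

By Lemma~\ref{ramsey}(a) there is a $C_0$ with morphisms $a_i:A_i\ra C_0$. For $i=1,\dots,t$, let $C_i$ be given by Lemma~\ref{ramsey}(b) for $A_i$, $C_{i-1}$ and the number of colors used on $\Omega(A_i)$. Going down from $i=t$, choose $g_i:C_{i-1}\ra C_i$ so that $g_t\cdots g_i\circ\Mor(A_i,C_{i-1})$ has a single color. For $g=g_t\cdots g_1$, each set $g\circ\Mor(A_i,C_0)$ then has a single color.

Take for $\U_{A_i}$ the principal ultrafilter at $ga_i$, and choose the other $\U_A$ at will. If $e:A_i\ra A_j$, then $ga_i$ and $e^*(ga_j)=ga_je$ have the same color, so the requirements are met.
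\end{proof}

\begin{proof}[Proof of Prop.~\ref{extend}]
Choose ultrafilters as in Lemma~\ref{ultra}, once and for all, for every type $(v,l)$. We define $\widehat\phi$ by induction on $q$, starting with $\widehat\phi=\phi$ for $q=0$.

Let $x=(S_1,\dots,S_p\mid o_1,\dots,o_q)$ with $q\geq1$. Identify $D_1$, by its order, with some $[l]$, and let $v=y|\{o_1\}$. Then
\[
    A(x)=(S\cup\{o_1,\dots,o_q\},\,o_1,\,y,\,c)
\]
is a marked simplex of type $(v,l)$. Let $\omega:A(x)\ra(I',o_1,y',c')$ be a morphism, regarded as an inclusion. The set $T=\{t\in I':t\leq o_1\}$ properly contains $S$. Define a mixed simplex
\[
    x^\omega=(S_1,\dots,S_p,T\mid o_2,\dots,o_q)
\]
as follows. Its simplex of $Z$ is the restriction of $y'$. Its map $T\ra D_1\subseteq[m]$ is $c'$ on $T\setminus\{o_1\}$ and sends $o_1$ to $\max D_1$. Its subsets of $[m]$ are $D_2,\dots,D_q$. Note that $x^\omega$ has the same dimension as $x$. Put
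\begin{equation}\label{limit}
    \widehat\phi(x)=\lim_{\omega\ra\U_{A(x)}}\widehat\phi(x^\omega),
\end{equation}
the limit being taken in the compact Hausdorff space $X_{p+q-1}$.

We check, by the same induction, that $\widehat\phi$ commutes with the operator $\partial$ that omits the entry in a given place. By continuity and the induction hypothesis,
\[
    \partial\widehat\phi(x)=\lim_{\omega\ra\U_{A(x)}}\widehat\phi(\partial(x^\omega)).
\]
If $\partial$ omits $o_1$ from $x$, then it omits $T$ from $x^\omega$. So $\partial(x^\omega)=\partial x$ for all $\omega$, and the limit is $\widehat\phi(\partial x)$. If $\partial$ omits any other entry, then $\partial x$ retains $o_1$ and $D_1$. Hence $A(\partial x)$ has the same type as $A(x)$, and inclusion is a morphism $e:A(\partial x)\ra A(x)$. The set $T$ and its map to $[m]$ depend only on $D_1$ and the target of $\omega$, whence
\[
     \partial(x^\omega)=(\partial x)^{\omega e}.
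\]
As $e^*$ carries $\U_{A(x)}$ to $\U_{A(\partial x)}$, the limit is $\widehat\phi(\partial x)$ in this case too.

Property (a) follows by induction from $A(\theta x)=A(x)$ and $(\theta x)^\omega=\theta(x^\omega)$.

For (b), consider the mixed simplices $x$ with $\max S_1<\dots<\max S_p$. For these, let $\ell(x)$ be the simplex of $Z\times\Delta_m$ with components
\[
   y|\{\max S_1,\dots,\max S_p,o_1,\dots,o_q\}
\]
and
\[
   \big(c(\max S_1),\dots,c(\max S_p),\max D_1,\dots,\max D_q\big).
\]
We claim that $\widehat\phi(x)=f(\ell(x))$. For $q=0$ this is \eqref{last}, since $\mu$ is injective and $f$ is a face map. For $q\geq1$ we have $\max T=o_1$, so $\ell(x^\omega)$ is defined and equals $\ell(x)$; thus \eqref{limit} is the limit of a constant function. The case $p=0$ of the claim is (b).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Let $n=1$. Put $P=\Map(Z,\Ex X)$ and $Q=\Ex\Map(Z,X)$, and let $\eta_*:\Map(Z,X)\ra P$ be the map in question. By \eqref{chains} and \eqref{adj},
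\[
   P_m=\hom(\sd(Z\times\Delta_m),X),\qquad Q_m=\hom(Z\times\Sd\Delta_m,X).
\]
Let $r:P\ra Q$ send $\phi$ to the restriction of $\widehat\phi$. By Prop.~\ref{extend}(a), $r$ is a face map. By Prop.~\ref{extend}(b), $r\eta_*$ is Kan's weak equivalence $\eta:\Map(Z,X)\ra Q$. So $\|r\|$ has a right homotopy inverse. If it also has a left homotopy inverse, then $r$ is a weak equivalence, and hence so is $\eta_*$.

Define a face map $\pi:\sd(Z\times\Delta_m)\ra Z\times\Sd\Delta_m$ by
\[
    \pi(S_1,\dots,S_p;y,c)=\big(\mu^*y;\ c(S_1)\subseteq\dots\subseteq c(S_p)\big),
\]
with $\mu$ as in \eqref{last}. It is natural in $[m]$, so precomposition with it gives $u:Q\ra P$. We show that $ur$ is homotopic to the identity.

Let $x=(S_1,\dots,S_p;y,c)$ be a simplex of $\sd(Z\times\Delta_m)$. A strict chain in the poset $\{1,\dots,p\}\times[1]$ has the form
\[
   (i_1,0)<\dots<(i_a,0)<(j_1,1)<\dots<(j_b,1),
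\]
where $a$ or $b$ may be zero. Assign to it the mixed simplex
\[
     (S_{i_1},\dots,S_{i_a}\mid o_1,\dots,o_b)
\]
with $D_t=c(S_{j_t})$, with the restriction of $c$, and with the pullback of $y$ along the map that is the inclusion on $S_{i_a}$ and sends $o_t$ to $\max S_{j_t}$. Since $i_a\leq j_1$, that map is monotone and $c(S_{i_a})\subseteq D_1$. The assignment commutes with omitting elements of the chain. Composed with $\widehat\phi$, it therefore gives a simplicial map $\Delta_{p-1}\times\Delta_1\ra X$, that is, a simplex of the path complex $X^{\Delta_1}$.

This construction is compatible with faces of $x$ and, by Prop.~\ref{extend}(a), with injections $[m']\ra[m]$. So it defines a face map
\[
     h:P\ra\Map(Z,\Ex(X^{\Delta_1})).
\]
The chain $(1,0)<\dots<(p,0)$ is assigned $x$, and the chain $(1,1)<\dots<(p,1)$ is assigned $\pi(x)$. Hence $h$, followed by the maps induced by the two evaluations $X^{\Delta_1}\ra X$, gives the identity of $P$ and $ur$, respectively. The two evaluations are simplicially homotopic. The functor $\Map(Z,\Ex(-))$ preserves simplicial homotopies, since it preserves finite products and receives a natural transformation from the identity functor. Thus $\|ur\|$ is homotopic to the identity.

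The last assertion of the theorem follows from surjectivity on path components.
\end{proof}

We still owe the proof of Lemma~\ref{ramsey}. Given a finite list of relation symbols with their arities, an \emph{ordered structure} is a finite linear order equipped with such relations. An \emph{embedding} is a monotone injection that preserves and reflects each relation. The theorem of Ne\v set\v ril--R\"odl~\cite{nr} and Abramson--Harrington~\cite{ah} (see also \cite{mas}) reads:

\begin{quote}
\emph{For ordered structures $A^*$, $B^*$ and $s\geq1$, there is an ordered structure $W$ such that, whenever the embeddings $A^*\ra W$ are colored with $s$ colors, there is an embedding $g:B^*\ra W$ whose composites with all embeddings $A^*\ra B^*$ have the same color.}
\end{quote}

\begin{proof}[Proof of Lemma~\ref{ramsey}]
The Kan condition enters as follows. Let $K$ be a non-empty union of faces of a standard simplex, all containing a vertex $o$. Then $|K|$ is star-shaped, so the inclusion of $K$ in the simplex is an acyclic cofibration. Therefore
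\begin{equation}\label{fill}
  \text{every simplicial map $K\ra Z$ extends to the whole simplex.}
\end{equation}
Define the \emph{position} of a point $t\neq o$ of a marked simplex to be $c(t)$ if $t<o$, and $\infty$ if $t>o$. Position is a monotone function of $t$.

(a) Take the union of the two linear orders, identifying only their marked points. Order its other points by position, breaking ties compatibly with the two given orders, and place $o$ between the finite positions and $\infty$. The two given simplices of $Z$ agree at $o$, so \eqref{fill} provides a simplex extending both.

(b) If $\Mor(A,B)$ has at most one element, take $C=B$. Otherwise, introduce a relation symbol $R_E$ of arity $k$ for each marked simplex $E$ with $k+1\geq2$ points that admits a morphism to $B$. There are finitely many of these. Let $B^*$ be the ordered structure on the unmarked points of $B$ in which $R_E(t_1,\dots,t_k)$ holds if and only if $t_1<\dots<t_k$ and the restriction of $B$ to $\{t_1,\dots,t_k,o\}$ is $E$. Every non-empty increasing tuple of $B^*$ satisfies exactly one relation. Define $A^*$ in the same way; a morphism $A\ra B$ then restricts to an embedding $A^*\ra B^*$. Let $W$ be as in the theorem just quoted.

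Let $W'\subseteq W$ be the union of the images of all embeddings $B^*\ra W$. Each point of $W'$ satisfies exactly one unary relation, and this determines a position for it, preserved by all those embeddings. Put a new order on $I=W'\cup\{o\}$: sort by position, use the order of $W$ among points of equal position, and place $o$ between the finite positions and $\infty$. Let $c$ be the position function on the points before $o$. Since position is monotone on $B^*$, each embedding $g:B^*\ra W$ extends, by $o\mapsto o$, to a monotone injection $\bar g$ from the points of $B$ into $I$.

Map the face spanned by the image of each $\bar g$ to $Z$ by the simplex of $B$. These maps agree on overlaps. Indeed, let $J$ be the intersection of the images of $g$ and $g'$. If $J$ is empty, the two faces meet in $o$, which goes to $v$. Otherwise $J$, listed in increasing order, satisfies exactly one relation $R_E$, and both maps restrict on $J\cup\{o\}$ to the simplex of $E$. By \eqref{fill}, they extend to some $y\in Z(I)$. Now $C=(I,o,y,c)$ is a marked simplex, and every $\bar g$ is a morphism $B\ra C$.

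Suppose $\Mor(A,C)$ is colored. If an embedding $A^*\ra W$ is the restriction of a morphism $A\ra C$, give it the color of that morphism; color the other embeddings arbitrarily. For the embedding $g$ furnished by the choice of $W$, the set $\bar g\circ\Mor(A,B)$ has a single color.
\end{proof}

The proof of Thm.~\ref{main} is now complete. Three examples show that its hypotheses are needed.

The source has to be a Kan complex. For $Z=X=\partial\Delta_2$, face maps $Z\ra X$ have degree at most $1$ in absolute value, whereas degree $2$ is attained by a map $Z\ra\Ex^nX$ for large $n$.

Compactness of the target cannot be dropped. Let $X$ be the nerve of a Thomason fibrant category with the homotopy type of $S^2$, and $Z=\Ex^2X$. A face map from $Z$ to a nerve factors through the nerve of the fundamental groupoid of $Z$ (see the proof of Thm.~\ref{cats}), so none is a weak equivalence.

Finally, degeneracies have to be ignored. Let $\C$ be the monoid obtained by adjoining a new identity to a non-trivial finite group $G$. It has a left calculus of fractions, so by \cite{ltw} and \cite{dk}, $\Ex N\C$ is a Kan complex of type $K(G,1)$, and there is a simplicial weak equivalence $NG\ra\Ex N\C$. Every simplicial map $NG\ra N\C$ is constant. The face map promised by the theorem is the inclusion $G\subset\C$, which does not preserve the identity.

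\section{Fibrancy in finitely many steps}

Recall that a Kan complex is \emph{minimal} if any two of its simplices that are homotopic relative to their boundary are equal. Every Kan complex has a minimal subcomplex as a deformation retract, unique up to isomorphism (\cite{gj}, I.10). An $n$-fibrant simplicial set acquires such a subcomplex after $n$ applications of $\Ex$. If it is compact, it had one all along.

\begin{thm}\label{core}
Let $X$ be compact and $n$-fibrant, and let $M$ be a minimal Kan complex weakly equivalent to $X$. Then there is an injective face map $\psi:M\ra X$ that is a weak equivalence. If $X$ is of finite type, $\psi$ has a left inverse among face maps.
\end{thm}

\begin{proof}
We may take $M\subseteq\Ex^nX$, with a deformation retraction $\rho:\Ex^nX\ra M$. Thm.~\ref{main}, applied to the inclusion of $M$, gives a face map $\psi:M\ra X$ that is a weak equivalence.

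Any face map $\psi$ out of $M$ that is a weak equivalence is injective. To see this, assume it injective below dimension $k$, and let $x,x'\in M_k$ have the same image. Then $x$ and $x'$ have the same boundary, so together they define a $k$-sphere in $\|M\|$. Its composite with $\|\psi\|$ factors through a single simplex, so the sphere is null-homotopic. As $M$ is a Kan complex, $x$ and $x'$ are homotopic relative to their boundary, and $x=x'$.

This applies to $\rho\eta^n\psi:M\ra M$ as well. If $X$ is of finite type, then so are $\Ex^nX$ and $M$, and this injection is a bijection. Its inverse composed with $\rho\eta^n$ is left inverse to $\psi$.
\end{proof}

\begin{cor}\label{count}
Let $X$ be $n$-fibrant and of finite type, with any base point.
\begin{itemize}
\item[(a)] If $k\geq1$ and distinct $k$-simplices of $X$ have distinct boundaries, then $\pi_kX$ is trivial.
\item[(b)] For every $j$, one has $\displaystyle\ \#X_j\geq\prod_{k=1}^j(\#\pi_kX)^{\binom jk}$.
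\end{itemize}
\end{cor}

\begin{proof}
By Thm.~\ref{core} it suffices to treat a connected minimal Kan complex $M$. The elements of $\pi_kM$ are its $k$-simplices with constant boundary, which gives (a). For (b), build a map $\Delta_j\ra M$ by specifying it on the faces containing the vertex $0$, in order of dimension. There are $\binom jk$ such faces of dimension $k\geq1$, and at each of them one fills a horn. By minimality, all fillers have the same missing face, and there are exactly $\#\pi_kM$ of them.
\end{proof}

Neither statement involves $n$. By (b), an $n$-fibrant simplicial set with finitely many non-degenerate simplices has contractible components, and one for which $\#X_j$ grows at most exponentially is aspherical. By (a), if the Street nerve~\cite{street} of a finite strict $d$-category is $n$-fibrant, then it has no homotopy above dimension $d$, since its simplices of dimension greater than $d$ are determined by their boundaries.

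For ordinary categories one can be more precise. Write $\Pi Z$ for the fundamental groupoid of $Z$. Let $\Kar\D$ be the idempotent completion of a category $\D$: its objects are the idempotents of $\D$, and its arrows $e\ra e'$ are the arrows $a$ of $\D$ with $e'a=a=ae$.

\begin{thm}\label{cats}
Let $\D$ be a finite category and $n\geq0$.
\begin{itemize}
\item[(a)] For every Kan complex $Z$, there is a weak equivalence
\[
    N\Fun(\Pi Z,\Kar\D)\ra\Map(Z,\Ex^nN\D).
\]
\item[(b)] Let $\C$ be any small category such that $\Ex^nN\C$ is a Kan complex. For every functor $F:\C\ra\D$, the map $NF$ factors up to homotopy through $N\C\ra N(\C[\C^{-1}])$.
\item[(c)] If $\Ex^nN\D$ is a Kan complex, then each component of $N\D$ is a $K(G,1)$ for a finite group $G$. Moreover, the equivalence is induced by an injective multiplicative map from $G$ to the endomorphisms of an object of $\D$.
\end{itemize}
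\end{thm}

\begin{proof}
(a) For a simplicial set $Y$, a face map $f:Y\ra N\D$ assigns objects to vertices and arrows to edges so that every $2$-simplex becomes a commutative triangle. The degenerate $2$-simplices force $f(s_0v)$ to be an idempotent for each vertex $v$, acting as an identity on the images of the edges at $v$. So $f$ is the same thing as a functor $\cat(Y)\ra\Kar\D$, where $\cat$ is left adjoint to the nerve. The functor $\cat$ preserves finite products, and $\cat(Z)=\Pi Z$ for a Kan complex $Z$. Taking $Y=Z\times\Delta_m$ gives
\[
      \Map(Z,N\D)\cong N\Fun(\Pi Z,\Kar\D),
\]
and Thm.~\ref{main} applies.

(b) Put $Z=\Ex^nN\C$. By Thm.~\ref{main}, $\Ex^nNF$ is homotopic to $\eta^n\psi$ for a face map $\psi:Z\ra N\D$. By the description just given, $\psi$ factors through $Z\ra N\Pi Z$. Finally, $\eta^n:N\C\ra Z$ induces an equivalence of groupoids $\C[\C^{-1}]\ra\Pi Z$.

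(c) Asphericity follows from (b), with $F$ the identity. The minimal model of a component is then the nerve of its fundamental group $G$. Thm.~\ref{core} gives an injective face map $NG\ra N\D$ that is a weak equivalence onto the component. On edges, this is the multiplicative map required.
\end{proof}

Nerves of finite groupoids are $n$-fibrant for all $n$. So the homotopy types of finite categories with $n$-fibrant nerve are exactly those of finite groupoids, whatever the value of $n$.

We turn to simplicial approximation. Let $E$ be a topological space. Call a continuous map $f:E\ra|X|$ \emph{$n$-approximable} if, for every finite ordered simplicial complex $K$ and every continuous $g:|K|\ra E$, the homotopy class of $fg$ is represented by a simplicial map $\Sd^nK\ra X$.

\begin{thm}\label{zero}
Let $X$ be of finite type. If $f:E\ra|X|$ is $n$-approximable for some $n$, then it is $0$-approximable.
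\end{thm}

\begin{proof}
Let $Z=\Sing E$, and let $f':\|Z\|\ra|X|$ be the map induced by $f$. For a finite $\Delta$-subset $L$ of $Z$, let $\Phi(L)$ be the set of face maps $L\ra\Ex^{n+2}X$ that represent the restriction of $f'$. This set is finite.

It is also non-empty. Let $L^+$ be the simplicial set obtained by freely adding degeneracies to $L$. The non-degenerate simplices of $\Sd L^+$ have distinct vertices, so $\Sd^2L^+$ is the nerve of a finite poset, and in particular an ordered simplicial complex. The hypothesis gives a map $\Sd^{n+2}L^+\ra X$ in the right homotopy class, and its adjoint belongs to $\Phi(L)$.

Under restriction, the sets $\Phi(L)$ form a cofiltered system of finite non-empty sets, whose limit is therefore non-empty. So some face map $Z\ra\Ex^{n+2}X$ represents $f'$ on every finite $L$. Since $Z$ is a Kan complex, Thm.~\ref{main} gives a face map $\psi:Z\ra X$ with the same property.

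Now $g:|K|\ra E$ sends the non-degenerate simplices of $K$ into a finite $L\subseteq Z$, compatibly with faces. Composing with $\psi$ and extending to degenerate simplices gives a simplicial map $K\ra X$ that represents $fg$.
\end{proof}

When the target is finite, the function complexes of Thm.~\ref{main} can be computed outright.

\begin{thm}\label{sull}
Let $X$ be a simplicial set with finitely many non-degenerate simplices, and $Z$ a non-empty connected Kan complex. For every $n$, the inclusion of constant maps $X\ra\Map(Z,\Ex^nX)$ is a weak equivalence. In particular, every simplicial map $\Sd^nZ\ra X$ is null-homotopic.
\end{thm}

\begin{proof}
By Thm.~\ref{main}, it is enough to show that the inclusion $X\ra\Map(Z,X)$ is surjective. Let $f:Z\times\Delta_m\ra X$ be a face map. Choose $z\in Z_m$ and put $x=f(z,\id)$. We must show that $f(y,\kappa)=\kappa^*x$ for all $y\in Z_k$ and all monotone $\kappa:[k]\ra[m]$.

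Let $d=\dim X$. Take a finite linear order $I$ divided into consecutive intervals $I_{i,t}$, indexed by $(i,t)\in[m]\times[d]$ in lexicographic order, and let $c:I\ra[m]$ send $I_{i,t}$ to $i$. If the intervals are long enough, we can choose, for every function $\tau:[m]\ra[d]$, monotone injections $\alpha_\tau:[m]\ra I$ and $\gamma_\tau:[k]\ra I$ with
\[
    \alpha_\tau(i)\in I_{i,\tau(i)},\qquad\gamma_\tau(j)\in I_{\kappa(j),\tau(\kappa(j))},
\]
all of them having pairwise disjoint images. Map the faces they span to $Z$ by $z$ and $y$, respectively. Since $Z$ is connected, this map from a disjoint union of simplices is null-homotopic. Since $Z$ is a Kan complex, it extends to a simplex $w\in Z(I)$.

Write $f(w,c)=\varepsilon^*x'$ with $x'\in X_d$ and $\varepsilon:I\ra[d]$ monotone. The map $\varepsilon$ is non-constant on at most $d$ of the intervals. So there is a $\tau$ such that $\varepsilon$ is constant on $I_{i,\tau(i)}$ for every $i$. For this $\tau$ one has $\varepsilon\gamma_\tau=\varepsilon\alpha_\tau\kappa$, whence
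\[
    f(y,\kappa)=\gamma_\tau^*f(w,c)=\kappa^*\alpha_\tau^*f(w,c)=\kappa^*x.\qedhere
\]
\end{proof}

For example, let $X=\partial\Delta_3$ and let $Z$ be the singular complex of $|X|$. The homotopy equivalence $|Z|\ra|X|$ has a simplicial approximation on each finite subcomplex of $Z$. Yet however many times $Z$ as a whole is subdivided, every simplicial map from it to $X$ is null-homotopic.

\end{document}
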